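\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\text{\sc opt}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\def\epsilon{\varepsilon}

\title{\textbf{A doubly exponential lower bound for approximation schemes for the $k$-tour cover problem in fixed dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^d$ and an origin $O$, the \emph{$k$-tour cover problem} (unit-demand \emph{capacitated vehicle routing}) asks for a shortest collection of tours through $O$ that serves all the points, at most $k$ per tour.

For $k=n$, the traveling salesperson problem, a $(1+\epsilon)$-approximation takes time $2^{O(1/\epsilon^{d-1})}n$ in every fixed dimension. For general $k$ and large $d$, the best known scheme takes time $2^{(\log n/\epsilon)^{O(d)}}$.

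We show that this difference is inherent. Unless $\mathcal{NP}$ has subexponential algorithms, for every large fixed $d$ the approximation factor $1+(\log\log n)^{-6}$ requires time $2^{(\log n)^{\Omega(d)}}$, already for $k=\Theta(\sqrt n)$. This matches the known scheme up to the constant in the top exponent. Moreover, any PTAS in $\R^d$ must take time doubly exponential in a power of $1/\epsilon$.
\end{abstract}

\section{Introduction}

An instance of the \emph{$k$-tour cover problem} ($k$-TC) consists of a set $P$ of $n$ points in a metric space, an origin $O$, and an integer $k$. A solution is a collection of closed tours through $O$ that together serve all of $P$, each tour serving at most $k$ points. We seek a solution of least total length. For $k=n$ this is the traveling salesperson problem (TSP). With $O$ read as a depot and $k$ as the capacity of a vehicle, it is the unit-demand \emph{capacitated vehicle routing problem}, which goes back to Dantzig and Ramser \cite{DR59}.

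The problem is APX-hard in general metrics, so approximation schemes have been sought mainly for Euclidean instances. In the plane, a polynomial-time approximation scheme (PTAS) was given by Haimovich and Rinnooy Kan \cite{HK85} for $k=O(\log\log n)$ and by Asano et al.\ \cite{AKTT97} for $k=O(\log n/\log\log n)$. Das and Mathieu \cite{DM15} found a quasi-polynomial scheme for all $k$. Adamaszek, Czumaj and Lingas \cite{ACL09} turned it into a PTAS for $k\le2^{\log^\delta n}$. They asked about arbitrary $k$ and, like \cite{AKTT97}, singled out $k=\Theta(\sqrt n)$ as the hardest case. Sitters \cite{S25} reached time $n^{O_\epsilon(\log\log n)}$ for all $k$, and Friggstad, Grandoni, Mousavi, Ren and Salavatipour \cite{FGMRS26} have now announced a PTAS.

For TSP, the planar theory extends to every fixed dimension \cite{A98}, and the running time is now $2^{O(1/\epsilon^{d-1})}n$ \cite{KNW25,MZ24}. For $k$-TC in $\R^d$ there is a PTAS for small $k$ \cite{KD16}. For all $k$, Jayaprakash and Salavatipour \cite{JS23} achieve time $2^{(\log n/\epsilon)^{O(d)}}$, and we know of nothing better for large $d$. The only lower bounds we know of in fixed dimension are those inherited from TSP \cite{KNW25}. They are singly exponential in a power of $1/\epsilon$, and so leave room for a scheme whose running time resembles that for TSP.

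Our \textbf{main result} (Theorem~\ref{thm:main}) is that there is no such scheme. Assume that $\mathcal{NP}$ is not contained in $\mathrm{SUBEXP}=\bigcap_{\delta>0}\mathrm{DTIME}(2^{N^\delta})$. Then there is $\delta>0$ such that for every sufficiently large fixed $d$:
\begin{itemize}
\item $k$-TC in $\R^d$ cannot be approximated within $1+(\log\log n)^{-6}$ in time $2^{(\log n)^{\delta d}}$;
\item no approximation scheme for it runs in time $n^{\mathrm{poly}(1/\epsilon)}$, or even in time $n^{2^{\epsilon^{-1/6}}}$.
\end{itemize}
Both statements hold for $k=\Theta(\sqrt n)$. At the accuracy in the first statement, TSP takes time $n^{1+o(1)}$, and the scheme of \cite{JS23} takes time $2^{(\log n)^{O(d)}}$. Our assumption is much weaker than the Exponential Time Hypothesis, whose status has recently been questioned (see the discussion in \cite{B26}). The result does not exclude a PTAS with doubly exponential dependence on $1/\epsilon$.

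The usual lower bounds for geometric schemes draw a constraint graph at a single scale \cite{M07,KNW25}, and the gap is then polynomially small in the size of the graph. We place copies of the graph at $L=(\log n)^{1-o(1)}$ scales. All copies communicate through one family of parallel lines, by changing the proportions in which differently loaded vehicles use them. Changes at different scales are orthogonal, so each may have amplitude about $L^{-1/2}$. Such a signal can travel a distance that exceeds its width by a power of $L$. In high dimension it can also be focused, step by step, onto a small region. This gives a routing network of butterfly type with $L^{\Omega(d)}$ terminals and depth $O(\log L)$, and the gap is polynomial in the inverse of the depth.

The accumulation of small losses over many scales is familiar from diamond graphs \cite{NR03}. Our Boolean gadget is a discrete form of the two-well rigidity of Ball and James \cite{BJ87}. Sitters \cite{S25} reduced $k$-TC to covering points by uncapacitated paths; we use a reduction in the opposite direction, for paths of several colors.

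Section~\ref{sec:prelim} collects the facts we use. Section~\ref{sec:tours} reduces a coloring problem on networks to $k$-TC. Section~\ref{sec:construction} constructs the hard networks, and Section~\ref{sec:analysis} proves the lower bound. We have not optimized the dimension or the exponents.

\section{Preliminaries}\label{sec:prelim}

We write $\opt$ for the length of an optimal solution. The set $P$ may contain several points at one place; a negligible perturbation makes them distinct.

Fix a sufficiently large integer $s$, and put $p=s+6$ and $d=2s+8$. Constants hidden by $O$, $\Omega$ and $\Theta$ may depend on $s$, except where we display the dependence on $d$. The letter $C$ stands for sufficiently large constants, each chosen after those in earlier definitions.

A \emph{system} is a set of $K$ equations $\xi_u+\xi_v+\xi_w=1$, each on three distinct Boolean variables, in which every variable occurs at least once and at most $\Delta$ times. It is \emph{far from satisfiable} if every assignment violates at least $\epsilon_0K$ equations.

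\begin{fact}\label{fact:pcp}
For suitable absolute constants $\Delta$ and $\epsilon_0>0$, it is $\mathcal{NP}$-hard to distinguish satisfiable systems from systems that are far from satisfiable.
\end{fact}

This follows from the gap version of 3SAT with bounded occurrences \cite{ALMSS98,PY91} by standard local replacements. The equations $x+y+z=x+y+w=x+z+w=1$ force $y=0$, and then $a+\bar a+y=1$ defines a negation. A clause $a\vee b\vee c$ becomes $\bar a+e_1+e_2=b+e_2+e_3=\bar c+e_3+e_4=1$ with new variables $e_i$.

We need two facts about Sobolev functions on the unit square $Q$.

\begin{fact}[Bogovskii \cite{Bo79}]\label{fact:bog}
Every $X\in L^2(Q)$ with mean zero is the divergence of a field $g\in W_0^{1,2}(Q;\R^2)$ with $\|\nabla g\|_2=O(\|X\|_2)$.
\end{fact}

\begin{fact}[Lipschitz truncation \cite{AF88,DMS08}]\label{fact:trunc}
Let $g\in W_0^{1,2}(Q)$ with $\|\nabla g\|_2=O(1)$, and let $\lambda>0$. There is an $O(\lambda)$-Lipschitz function $g^\lambda$ that vanishes on $\partial Q$ and differs from $g$ on a set of measure $O(\lambda^{-2})$. In particular, $\|\nabla(g-g^\lambda)\|_1=O(1/\lambda)$.
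\end{fact}

We also use the duality between transportation costs and Lipschitz functions, McShane's extension theorem, and Azuma's inequality. The last says that if a martingale starts at $0$, and its increments have predictable bounds whose squares always sum to at most $\sigma^2$, then its final value exceeds $x$ in absolute value with probability at most $2e^{-x^2/2\sigma^2}$.

\section{From colored networks to tours}\label{sec:tours}

In this section we show that tours can be forced to follow prescribed segments in prescribed colors. The color of a vehicle is its load, and the colors allowed on a segment are determined by its direction.

\subsection{Colors and directions}

Let $V=\R^p$ and $U=V\times\R^{s+1}=\R^{d-1}$. We call the second factor \emph{lateral}. There are $p+3$ colors, named $0,1,\dots,p,A,B$.

\begin{claim}\label{claim:dir}
There are rational linear forms $\tau$ and $\pi_\gamma$ on $V$, one for each color $\gamma$, and a rational vector $v_S$ for each set $S$ of one or two colors, with the following properties. We have $\tau(v_S)=1$, the maximum of $\pi_\gamma(v_S)$ over $\gamma$ is attained exactly on $S$, and $v_{\{0,c\}}$ is the $c$-th unit vector for $1\le c\le p$.
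\end{claim}

\begin{proof}
Identify the colors with distinct integers, number the coordinates from $0$, and put $\tau(x)=x_0$ and $\pi_\gamma(x)=\sum_{j=1}^4x_j\gamma^j$. For $S=\{\gamma,\gamma'\}$, possibly with $\gamma=\gamma'$, take $x_0=1$ and let $x_j$ be the coefficient of $X^j$ in $-(X-\gamma)^2(X-\gamma')^2$. This gives a suitable $v_S$.

Up to positive scaling, the suitable vectors for $\{0,c\}$ form a nonempty open subset of the hyperplane $\pi_c=\pi_0$. Choose $v_{\{0,1\}},\dots,v_{\{0,p\}}$ in turn, each outside the span of the earlier ones. Before the last step this is possible for dimension reasons. At the last step it is possible because $v_{\{0,1\}}$ is not in the hyperplane $\pi_p=\pi_0$. Finally, change coordinates.
\end{proof}

Extend the forms to $U$ by ignoring the lateral coordinates, and fix a small constant $\kappa>0$. A directed segment with displacement $y\neq0$ has \emph{type} $S$ if $\tau(y)\ge\kappa|y|$, the values $\pi_\gamma(y)$ for $\gamma\in S$ are equal, and the value of every other color is smaller by at least $\kappa|y|$. Thus if the forms $\pi_\gamma$, $\gamma\in S$, agree on $y$ and $|y|\le\rho$, then $C\rho v_S+y$ has type $S$. A segment whose type is a single color is \emph{private}.

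\subsection{Networks and defects}

Color $\gamma$ has a \emph{source} $I_\gamma=-Rv_{\{\gamma\}}$ and a \emph{sink} $T_\gamma=Rv_{\{\gamma\}}$. A \emph{network} is a finite multiset of segments with types, called \emph{edges}. For each $\gamma$, an even number $m_\gamma>0$ of edges of type $\{\gamma\}$ lead from $I_\gamma$ into a fixed ball about $0$, and as many lead from this ball to $T_\gamma$. All other edges lie in the ball. The constant $R$ is large compared with the radius of the ball and with $1/\kappa$. We put $m=\sum_\gamma m_\gamma$.

A \emph{coloring} $\chi$ assigns to each point of each edge, measurably, a probability vector $(\chi_\gamma)$ supported on the type of the edge. It is \emph{pure} if all its values are $0$ or $1$, and \emph{simple} if it is also constant along each edge. A \emph{test function} is a tuple $f=(f_\gamma)$ of Lipschitz functions on $U$. Put
\[
\langle\chi,f\rangle=\sum_\gamma\Bigl(\sum_e\int_e\chi_\gamma\,df_\gamma-m_\gamma\bigl(f_\gamma(T_\gamma)-f_\gamma(I_\gamma)\bigr)\Bigr).
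\]
The \emph{defect} $\df(\chi)$ is the supremum of $\langle\chi,f\rangle$ over all $f$ with $1$-Lipschitz components. By duality, it is the least length of additional flow that turns each color class into a flow of value $m_\gamma$ from $I_\gamma$ to $T_\gamma$.

\subsection{Reduction to $k$-TC}

\begin{theorem}\label{thm:tours}
Let $\N$ be a network with $q$ connected components that has a coloring $\chi^0$ of defect $\delta_0$. In time polynomial in the size of $\N$ and the inverse length of its shortest edge, one can construct an instance of $k$-TC in $\R^d$ with $n=O(k^2)$ and an explicit number $\Lambda=O(m+\delta_0)$ such that
\begin{enumerate}
\item[(a)] $\Lambda\le\opt\le\Lambda+O(\df(\chi)+q)$ for every simple coloring $\chi$;
\item[(b)] some pure coloring has defect $O(\opt-\Lambda+\delta_0+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $O=-2Rv_{\{0\}}$, and add $m_\gamma$ copies of the segment from $O$ to $I_\gamma$, the \emph{arms} of color $\gamma$. Since $R$ is large, segments of different colors are at distance at least $1$ within each of the slabs $|\tau+R|\le2$ and $|\tau-R|\le2$. Testing $\chi^0$ with $f_\gamma=\tau$ shows that the increments of $\tau$ over all edges and arms sum to $3Rm\pm O(\delta_0)$. So their total length is $O(m+\delta_0)$.

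Let $\omega$ be much smaller than both $|\N|^{-2}$ and the shortest edge. Lift the $j$-th segment by $3j\omega$ in a new coordinate, and divide it into equal \emph{gaps} of length between $\omega$ and $1.1\omega$. The endpoints of gaps are \emph{locations}. The \emph{price} of a location is the gap length of its segment, and $\Lambda$ is the sum of all prices. It differs from the total length by $O(1)$. The origin and the sinks are not lifted and have price $0$.

Put one point at each location, $n_0$ points in all. Fix distinct rational constants $0<\lambda_\gamma\le\kappa/(24R)$ and a suitably divisible integer $k_0\ge mn_0$, and let $k=k_0+n_0$. Add \emph{heavy} points as follows. On each arm of color $\gamma$, spread $\lambda_\gamma k_0$ points evenly over the locations with $-R-1\le\tau\le-R$. At $T_\gamma$ put $m_\gamma(\frac12-\lambda_\gamma)k_0$ points. There are $mk_0/2$ heavy points in total.

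\emph{The upper bound.} For a simple coloring, the additional flow can be taken integral. Each color class then splits into $m_\gamma$ walks from $I_\gamma$ to $T_\gamma$ and some closed walks. Splice the closed walks into the other walks, at a cost of $O(1)$ per component. Precede each walk by an arm, and pair up walks of equal color into tours. A tour of color $\gamma$ takes the heavy points of its two arms and $(1-2\lambda_\gamma)k_0$ points at $T_\gamma$, so it can also take any set of ordinary points. The lifting costs $O(1)$ in total.

For the rest of the proof, fix an optimal solution and put $Z=\opt-\Lambda+\delta_0+1$.

\emph{Most gaps are traversed once.} Regard a tour as a sequence of visits, with consecutive visits at different places. A step is \emph{regular} if it traverses one gap. The length of a regular step is the average price of its ends. Any other step has length at least $2\omega$, and so exceeds this average by at least a third of its length. Hence
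\[
\opt\ge\Lambda+\omega\cdot(\text{number of repeated visits to locations})+\tfrac13(\text{irregular length}).
\]
In particular $\opt\ge\Lambda$. Suppose that a gap $g$ is traversed $n_g$ times. These traversals form a forest on the visits to the ends of $g$, so there are at least $n_g-1$ repeated visits there. Also, the regular steps have total length at least $\Lambda-O(Z)$. Together these facts give
\begin{equation}\label{eq:once}
\sum_g|n_g-1|\,|g|=O(Z).
\end{equation}

\emph{Most tours go straight to a sink and back.} Call a tour \emph{long} if it visits a sink, and let $F$ be the number of long tours. The \emph{slack} of a tour is the total variation of $\tau$ along it, minus $6R$ if it is long. Slacks are nonnegative, and by \eqref{eq:once} they sum to $3R(m-2F)\pm O(Z)$. Thus $2F\le m+O(Z)$.

A tour that is not long has length at most its slack divided by $\kappa$, plus its irregular length. It collects at most $2k_0\max_\gamma\lambda_\gamma$ heavy points per unit length. If $2F\le m$, counting heavy points therefore gives
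\[
mk_0/2\le Fk+k_0\bigl((m-2F)/4+O(Z)\bigr).
\]
Hence $|m-2F|=O(Z)$, and the total slack is $O(Z)$.

The \emph{waste} of a tour is its slack plus its irregular length. A tour is \emph{good} if it is long and its waste is below a small constant. The other tours have total length $O(Z)$ and collect $O(Z)k_0$ heavy points. Cut each good tour at a sink into two \emph{halves}, both directed away from $O$. There are $m\pm O(Z)$ halves.

\emph{The loads match sources with sinks.} A half $H$ makes only short steps and hardly moves backward in $\tau$. So it crosses the slab $-R-1\le\tau\le-R$ on arms of a single color $a(H)$, and it crosses $R-1\le\tau\le R$ on edges leading to the only sink $T_{b(H)}$ that its tour visits. Let $n_{ab}$ count the halves with $a(H)=a$ and $b(H)=b$. Each crossing is regular except for length $O(\text{waste})$. By \eqref{eq:once}, we get $\sum_bn_{ab}\le m_a+O(Z)$ and $\sum_an_{ab}\le m_b+O(Z)$. The number of halves shows that these are equalities up to $O(Z)$.

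Let $H$ collect $\ell_Hk_0$ heavy points on arms. Counting its visits gives $\ell_H\le\lambda_{a(H)}+O(\text{waste}+\omega)$. The halves collect all but $O(Z)k_0$ of these points, so $\sum_H|\ell_H-\lambda_{a(H)}|=O(Z)$. The capacity left for $T_b$ must suffice for its points, which gives
\[
\sum_an_{ab}\lambda_a\le m_b\lambda_b+O(Z)\qquad\text{for every }b.
\]
Summed over $b$, the two sides agree up to $O(Z)$, so each inequality is an equality up to $O(Z)$. Expanding the square now yields $\sum_{a,b}n_{ab}(\lambda_a-\lambda_b)^2=O(Z)$. Thus all but $O(Z)$ halves have $a(H)=b(H)$.

\emph{The coloring.} Give each such half the color $a(H)$ and delete its part before the first visit with $\tau\ge-R$. For each $\gamma$ we obtain $m_\gamma\pm O(Z)$ walks that end at $T_\gamma$ and whose starting points have total distance $O(Z)$ from $I_\gamma$. Apart from total length $O(Z)$, these walks traverse each gap of $\N$ exactly once, forward, and do nothing else.

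Sum the increments of $\pi_\gamma$ along the walks of color $\gamma$, and sum over $\gamma$. The result is $\sum_\gamma m_\gamma\pi_\gamma(T_\gamma-I_\gamma)\pm O(Z)$. Testing $\chi^0$ with $f=\pi$ shows that this equals $\sum_e\max_\gamma\pi_\gamma(e)\pm O(Z)$, where $\pi_\gamma(e)$ is the increment along $e$. By the definition of types, the gaps traversed in a color outside their type have total length $O(Z)$.

Color each gap by its walk if that walk is unique and its color is allowed, and by any allowed color otherwise. Telescoping a test function along the walks shows that the defect is $O(Z)$.
\end{proof}

\section{The hard network}\label{sec:construction}

Fix a system of $K$ equations, with $K$ large. We first build a \emph{weighted} network, that is, a measure on segments with types. Sums over edges become integrals, and the \emph{mass} of a family of segments is its weighted total length. Along with the network we specify a \emph{base coloring} $\chi^0$. The integer parameters $t=\Theta(\log K)$, $L$ and $M$ are fixed below.

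\subsection{The lateral graph}

Take the complete $2^s$-ary tree of depth $3tL$. A node $\nu$ of depth $j$ has \emph{size} $z(\nu)=4^{-j}$ and \emph{measure} $w(\nu)=2^{-sj}$. Two children of each inner node $\nu$ are named $\nu^+$ and $\nu^-$, and the others are \emph{ordinary}.

We define a graph $\Gamma$. Each node $\nu$ has three vertices $o(\nu)$, $o^+(\nu)$ and $o^-(\nu)$. Each inner node $\nu$ has a \emph{piece}, which consists of:
\begin{itemize}
\item \emph{trunk} edges from $o(\nu)$ to $o(\nu')$, for all children $\nu'$;
\item two \emph{leads}, $o^+(\nu)o(\nu^+)$ and $o^-(\nu)o(\nu^-)$;
\item a path $\Pi$ from $o(\nu^+)$ to $o(\nu^-)$ on which every ordinary child \emph{owns} four edges, the owned edges being disjoint from each other and from the ends of $\Pi$;
\item for each edge owned by $\nu'$, two \emph{links}, from its first end to $o^+(\nu')$ and from its second end to $o^-(\nu')$;
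\item a path $o(\nu^+),y^+,y^-,o(\nu^-)$ through two new vertices.
\end{itemize}
All pieces are isomorphic. The part of $\Gamma$ \emph{below} $\nu$ consists of the pieces of $\nu$ and its descendants. We identify a leaf $\zeta$ of the tree with $o(\zeta)$.

\begin{claim}\label{claim:draw}
The graph $\Gamma$ can be drawn in $\R^{s+1}$ with polygonal edges so that the edges in the piece of $\nu$ have length $\Theta(z(\nu))$, and distances along $\Gamma$ are within a constant factor of Euclidean distances.
\end{claim}

\begin{proof}
Give $\nu$ a cube of side $z=z(\nu)$ in $\R^s$, and give its children the $2^s$ corner cubes of side $z/4$. Draw the piece of $\nu$ in the product of its cube with $[z/4,z]$. The three vertices of $\nu$ go on the top face, those of the children on the bottom face, and everything else in the interior. As $s+1\ge3$, this can be done without crossings, and we use one drawing for all pieces, up to scaling.

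Points in equal or adjacent pieces lie in one of finitely many connected polygonal graphs, up to scaling, so the claim holds for them. For other pairs, both distances are $\Theta(z(\nu))$, where $\nu$ is the lowest common ancestor.
\end{proof}

\subsection{Wires and the medium}

Let $S=\{\gamma,\gamma'\}$, and let $y,y'\in U$ satisfy $|y'-y|\le\rho$ and $\pi_\gamma(y'-y)=\pi_{\gamma'}(y'-y)$. The \emph{wire} from $y$ to $y'$ of type $S$ and \emph{capacity} $\phi$ consists of the two segments from $y$ and from $y'$ to $\frac12(y+y')+C\rho v_S$. Each has weight $2\phi$ and base coloring $(\frac12,\frac12)$.

For $|x|\le1$, we may shift weight $x\phi$ from $\gamma'$ to $\gamma$ on the first segment, and from $\gamma$ to $\gamma'$ on the second. Relative to the base coloring, this carries $x\phi$ units of $\gamma$ from $y$ to $y'$ and as many units of $\gamma'$ back. We call $x$ the \emph{signal}.

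Lateral displacements admit wires of every type. A wire \emph{along an edge} in the piece of $\nu$, at position $x\in V$, is a chain of wires along the straight parts of $\{x\}\times\text{edge}$, with $\rho=O(z(\nu))$. It lies in $V\times\Gamma$, and its $V$-coordinate stays within $O(z(\nu))$ of $x$. Wires \emph{with profile} $\mu$ are obtained by integrating over $x$ with respect to a probability measure $\mu$.

The \emph{fan} of capacity $\phi$ below $\nu$ consists of wires along all trunk edges below $\nu$, the edge into $o(\nu')$ having capacity $\phi w(\nu')/w(\nu)$. It carries a signal between $o(\nu)$ and the uniform distribution on the leaves below $\nu$, and its mass is $O(\phi z(\nu))$.

The \emph{medium} consists, for each $1\le c\le p$ and each leaf $\zeta$, of all segments that cross $[0,1]^p\times\{\zeta\}$ in the $c$-th coordinate direction. They have type $\{0,c\}$, base coloring $(\frac12,\frac12)$, and weight $2w(\zeta)$ per unit of cross-section. Relative to the base coloring, the medium can carry color $c$ in direction $c$ with any flux density $G_c(x,\zeta)\in[-1,1]$. Integrals over $[0,1]^p\times\{\text{leaves}\}$ are taken with respect to $dx\,w(\zeta)$.

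\subsection{Switches}

Put $b_1=v_{\{A,B\}}$, $b_2=Cv_{\{A,0\}}$ and $b_3=Cv_{\{B,0\}}$. Evaluating $\tau$, $\pi_A-\pi_0$ and $\pi_B-\pi_0$ shows that these vectors are linearly independent. Let $P_{ij}=i(b_1+b_2)+j(b_1+b_3)$ and $P'_{ij}=P_{ij}+b_1$. For $0\le i,j<N$ take the edges
\[
P_{ij}P'_{ij},\qquad P'_{ij}P_{i+1,j},\qquad P'_{ij}P_{i,j+1},\qquad P_{ij}P'_{i+1,j+1},
\]
whose types are $\{A,B\}$, $\{A,0\}$, $\{B,0\}$ and $\{0\}$. Edges of the first kind are \emph{shared}. Edges of the first two kinds form $N$ \emph{rows}, from $P_{0j}$ to $P_{Nj}$. Edges of the first and third kinds form $N$ \emph{columns}. Scaling by $r/N$ and giving every edge weight $1/M$, we obtain a \emph{switch} of size $r$ and flux $\phi=N/M$. The starts and ends of the rows and columns lie on four segments, its \emph{sides}.

In \emph{state} $1$, the rows have color $A$ and all other edges have color $0$. In state $0$, the columns have color $B$ and all other edges have color $0$. In either state every color is conserved at all but $O(N)$ vertices. Passing from state $0$ to state $1$ adds color $A$ along the rows and removes color $B$ along the columns. The base coloring is the mixture with weight $\frac13$ on state $1$.

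Choose linear forms $y_1,y_2,y_3$ on $V$ dual to $b_1,b_2,b_3$. Before scaling, $y_3$ is the index of a row. The form $(y_1+y_2-y_3)/2$ runs from $0$ to $N$ along each row, spending the first half of every unit on a shared edge. The form $y_1-y_3$ also runs from $0$ to $N$ along each row, but changes only on shared edges. The columns are symmetric.

The \emph{value} of a switch under a pure coloring is the fraction of the length of its shared edges that has color $A$.

\begin{lemma}\label{lem:switch}
If the value lies in $[0.1,0.9]$, there are $O(1)$-Lipschitz functions $g_A,g_B$ on $V$, of magnitude $O(r)$, such that $g_A$ vanishes on the two sides containing the endpoints of the rows, $g_B$ vanishes on the other two sides, and
\[
\frac1M\sum_e\sum_{\gamma\in\{A,B\}}\int_e(\chi_\gamma-\chi^0_\gamma)\,dg_\gamma=\Omega(\phi r).
\]
\end{lemma}

\begin{proof}
Define $X$ on the unit square by letting $X(\theta_1,\theta_2)$ be the value of $\chi_A$ on row $\lfloor N\theta_2\rfloor$ at parameter $N\theta_1$. Define $Y$ likewise from $\chi_B$ and the columns.

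Call functions $g_0,\dots,g_{N-1}$ on $[0,1]$ \emph{admissible} if they vanish at $0$ and $1$ and satisfy $|g_j(\theta)-g_{j'}(\theta')|\le|\theta-\theta'|+|j-j'|/N$. Their \emph{score} is $\frac1N\sum_j\int X(\theta,j/N)g_j'(\theta)\,d\theta$. Define scores for the columns in the same way, and let $\delta$ be the supremum of all scores.

Interpolating between rows and composing with the linear forms above turns an admissible family into a function $g_A$ of the required kind. The base coloring is constant along each row and contributes nothing, so the sum in the lemma is $\phi r$ times the score. The same holds for columns. It remains to show that $\delta=\Omega(1)$.

Let $\bar X$ and $\bar Y$ be the averages over the grid squares of side $1/N$. The choice $g_j'=(X-\bar X)/2$ is admissible. Since $X$ is Boolean,
\[
\textstyle\int|X-\bar X|=2\int(X-\bar X)^2\le4\delta ,
\]
and the same holds for $Y$. On a shared edge $\chi_A+\chi_B=1$, and a shared edge accounts for half of its grid square. Hence $\int|X+Y-1|=O(\delta)$, and the value of the switch is $\int X\pm O(\delta)$.

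Let $g=(g_1,g_2)$ be given by Fact~\ref{fact:bog} for $X-\int X$, and truncate it by Fact~\ref{fact:trunc}. Then
\[
\operatorname{Var}X=\int X\operatorname{div}g=\int X\,\partial_1g_1^\lambda-\int Y\,\partial_2g_2^\lambda+O(\lambda\delta+1/\lambda).
\]
Averaging $g_1^\lambda$ across each row, and $g_2^\lambda$ across each column, shows that both integrals on the right are $O(\lambda\delta)$. So $\operatorname{Var}X=O(\lambda\delta+1/\lambda)$ for every $\lambda>0$. If $\delta$ is small, then $\operatorname{Var}X\ge0.05$, and a large constant $\lambda$ gives $\delta=\Omega(1)$.
\end{proof}

Fix a $(p-1)$-dimensional rational parallelepiped $\mathcal P$ in the hyperplane $\pi_A=\pi_0$ of $V$. The vector $b_1+b_3$ is not in this hyperplane. So the uniform distribution $\mu$ on $[0,1](b_1+b_3)+\mathcal P$ has bounded density.

\subsection{Cells}

Let $h_0=\lceil9\log_2t\rceil$, and let $t$ be the least multiple of $p$ with $(2^s-2)^{t-1-h_0}\ge K$. Then $2^{(s-2)t}\le K\le2^{st}$. Let $J$ be the least integer with $4^J\ge2^tt^9$.

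For $0\le j<L$, a \emph{cell of level $j$} consists of a cube from the grid of side $\ell=64^{-tj}$ in $[0,1]^p$ and a node of depth $3tj+J$, its \emph{root}. The root has \emph{rank} $t$, its children have rank $t-1$, and so on. Let $z_h$ and $w_h$ be the size and measure of the nodes of rank $h$, and put
\[
r_h=2^{t-h}t^4z_t,\qquad a_h=z_h/r_h=8^{h-t}t^{-4},\qquad\phi_h=t^3z_hw_hr_h^{p-2}.
\]
Because $p=s+6$, we have $\phi_{h-1}=4\phi_h$. Therefore
\[
\beta=\phi_hz_h=t^3a_h^2w_hr_h^p
\]
does not depend on $h$. Also $r_0=\Theta(\ell/t^5)$, and the cubes of the next level have side at most $4^{-t}z_0$.

The ratio $\ell/r_t=\Theta(2^tt^5)$ is the same on all levels. For a small constant $c_1>0$ put $L=\lfloor c_1(\ell/r_t)^p/K\rfloor$. Each level has $1/(\ell^pw_t)$ cells, so
\begin{equation}\label{eq:B}
2^t\le L\le2^{8t}t^{O(1)},\qquad\B:=\sum_{\text{cells}}K\beta\in[\tfrac12c_1t^{-5},\,c_1t^{-5}],
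\end{equation}
and every level contributes $\B/L$ to the sum.

We now describe the copy of the system that a cell may receive. Each equation $E$ gets a path of nodes $\nu_t,\nu_{t-1},\dots,\nu_0$, which starts at the root and uses only ordinary children. Each variable $u$ gets a point $x(u)$ in the cube of side $r_0$ at the center of the cell.

\begin{claim}\label{claim:place}
These choices can be made so that
\begin{enumerate}
\item[(i)] equations that share a variable have different nodes $\nu_{t-1}$;
\item[(ii)] if $E\ne E'$ have the same node of rank $h<t$, then $|x(u)-x(u')|\ge t^8r_h$ for all $u\in E$ and $u'\in E'$;
\item[(iii)] $|x(u)-x(u')|\ge t^8r_t$ for all $u\ne u'$.
\end{enumerate}
\end{claim}

\begin{proof}
Split the equations into $3\Delta\le2^s-2$ classes of variable-disjoint equations, and give each class its own ordinary child of the root. By the choice of $t$, every equation can then have its own node of rank $h_0$. So at most $2^{s(h-h_0)}$ equations pass through a node of rank $h\ge h_0$.

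Choose the points greedily from a grid of spacing $r_t$. The fraction of the grid forbidden for one variable is
\[
O\Bigl(\sum_{h>h_0}2^{s(h-h_0)}(t^82^{-h})^p\Bigr)=O(t^{8p}2^{-ph_0})<1.\qedhere
\]
\end{proof}

Put $c(h)=1+(h\bmod p)$ for $0\le h<t$, and $c(t)=A$. Let $\mu_0$ be $\mu$ scaled by $r_0$ and moved to the center of the cell. For a variable $u$, let $\mu^u_0=\mu_0$, and obtain $\mu^u_{h+1}$ from $\mu^u_h$ by contracting coordinate $c(h)$ toward $x(u)$ by the factor $2^{-p}$. Then $\mu_h^u$ has density $O(r_h^{-p})$ and is supported within $O(r_h)$ of $x(u)$. Moreover, $\mu_t^u$ is a translate of $\mu$ scaled by $r_t$.

For each equation $E$, each $u\in E$ and each $1\le h\le t$, we build a \emph{junction}. It consists of the following wires, all with profile $\mu_h^u$.
\begin{enumerate}
\item[(J1)] Wires of capacity $\phi_h$ along $\Pi$ in the piece of $\nu_h$. Their type is $\{c(h),c(h-1)\}$ on the four edges owned by $\nu_{h-1}$, and $\{c(h),0\}$ on the other edges.
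\item[(J2)] Wires of type $\{c(h-1),0\}$ along the eight links of these four edges, with capacity $\phi_h$. Also, wires of this type along the two leads of $\nu_{h-1}$, and fans of this type below $\nu_{h-1}^+$ and $\nu_{h-1}^-$, all with capacity $\phi_{h-1}$.
\item[(J3)] If $h<t$, fans of type $\{c(h),0\}$ and capacity $\phi_h$ below $\nu_h^+$ and $\nu_h^-$.
\end{enumerate}
For $h=t$, the wires (J1) are built only once for $u$. An edge of $\Pi$ then has type $\{A,c(t-1)\}$ if its owner lies on the path of some equation containing $u$, and type $\{A,0\}$ otherwise. Every junction has mass $O(\beta)$.

Finally, $u$ gets a switch of size $r_t$ and flux $\phi_t$ at the vertex $y^+$ of the root's piece. It is placed so that the side containing the ends of its rows, plus $r_t\mathcal P$, is the support of $\mu_t^u$. A \emph{twin} switch is placed at the same position in $V$ at the vertex $y^-$, with base weight $\frac23$ on state $1$. We add three groups of wires, each family having capacity $\phi_t$:
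\begin{itemize}
\item along $y^+y^-$, wires of type $\{A,0\}$ from the side of the row starts, and wires of type $\{B,0\}$ from each of the two sides of the column endpoints;
\item along $y^+o(\nu_t^+)$ and $y^-o(\nu_t^-)$, wires of type $\{A,0\}$ from the side of the row ends;
\item at each of $o(\nu_t^+)$ and $o(\nu_t^-)$, \emph{spreading} wires of type $\{A,0\}$ and $\rho=O(r_t)$, from a point $x$ of the side of the row ends to $x+x'$, for $x'\in r_t\mathcal P$.
\end{itemize}
In all three cases the points on the side, and $x'$, are distributed uniformly.

\subsection{Active cells}

Only \emph{active} cells receive a copy of the system. We choose them level by level, so that no part of the medium is overloaded.

For an equation $E$ in an active cell and $0\le h\le t$, the \emph{core} of $(E,h)$ is the union of the cubes of the next level's grid that come within $Cr_h$ of some $x(u)$, $u\in E$. Let $\Psi(x,\zeta)$ be the sum of $(t^3a_h)^2$ over all active cells and all pairs $(E,h)$ such that $x$ is in the core and the leaf $\zeta$ is below $\nu_h$. The part of $\Psi$ coming from levels before $j$ is constant on each cell of level $j$. The cell is active if this part is at most $1/t$.

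\begin{claim}\label{claim:active}
At least half of the cells of each level are active, and $\Psi\le2/t$ everywhere.
\end{claim}

\begin{proof}
A pair $(E,h)$ adds $O(t^6a_h^2r_h^pw_h)=O(t^3\beta)$ to $\int\Psi$. By \eqref{eq:B}, $\int\Psi=O(t^4\B)\le1/(2t)$ if $c_1$ is small, and Markov's inequality gives the first statement. By Claim~\ref{claim:place}, one cell adds only $O(\sum_h(t^3a_h)^2)=O(t^{-2})$ at any point. The second statement follows by considering the last active cell containing the point.
\end{proof}

\subsection{Supplying the colors}

So far the base coloring is not a flow. We complete it using private edges only.

\begin{claim}\label{claim:supply}
Private edges can be added so that $\chi^0$ has defect $0$ and the total weight leaving the sources is $O(1)$.
\end{claim}

\begin{proof}
Fix a color $\gamma$. Take rational coordinates on $V$ with $v_{\{\gamma\}}$ as a basis vector, and the nested grids in these coordinates whose sides are powers of $4$. We split the edges into \emph{packets}. A packet lies within distance $O(\rho)$ of $D\times\{o(\nu)\}$, for some grid cube $D$ of side $\rho\ge z(\nu)$. The base flow of color $\gamma$ in a packet has deficits and surpluses of equal total weight $y$. The \emph{density} of the packet is the function equal to $y/(\rho^{p-1}w(\nu))$ for $x$ within $O(\rho)$ of $D$ and leaves below $\nu$, and zero elsewhere.

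The medium is one packet, with $\rho=1$ and density $O(1)$. The two switches of a variable, with their three groups of wires, form a packet with $\rho=\Theta(r_t)$ and $y=O(\phi_t)$. Its density is $O(t^3a_t)=O(t\,(t^3a_t)^2)$.

The wires of a junction of rank $h$ that lie over the piece of a node $\nu$ are split by position into cubes of side $z(\nu)$. Their capacity is $O(\phi_hw(\nu)/w_h)$, so each packet has $y=O(\phi_h(z(\nu)/r_h)^pw(\nu)/w_h)$ and density $O(t^3a_h^2z(\nu)/z_h)$. Summed over cubes and over the ancestors of a leaf, this is $O(t^3a_h^2)$, and it is supported on the core and below $\nu_h$. All densities therefore sum to $O(1+t\Psi)=O(1)$.

Over every leaf $\zeta$, add lines of direction $v_{\{\gamma\}}$ across a large grid box, with weight $Cw(\zeta)$ per unit of cross-section. Join their ends to $I_\gamma$ and $T_\gamma$. For each packet, remove weight $y$ uniformly from the lines that pass through $D$ over the leaves below $\nu$, on a stretch of length $C\rho$ on either side of $D$. The bound on the densities keeps all weights nonnegative. Join the upstream cut ends to the deficits, and the surpluses to the downstream cut ends, using product couplings. All new segments have type $\{\gamma\}$, and color $\gamma$ is now conserved.
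\end{proof}

\subsection{Making the network finite}\label{sec:finite}

Let $\varrho=2^{-CtL}$ be the square of a power of two. Choose $M=2^{O(tL)}$ with $M\ge\varrho^{-C}$ such that all the numbers $\phi_tM$ are integers. Cut the lines of the medium into segments of length $\sqrt\varrho$, and cut the private lines at the faces of the smallest grid cubes used above. Outside the switches, the network is now a sum of $2^{O(tL)}$ families, each an affine image of the uniform measure on a rational polytope of bounded dimension.

Group the segments outside the switches by their type, by the junction or other part to which they belong, and by the cubes of side $\varrho$ containing their endpoints. There are $\varrho^{-O(1)}$ groups, a bound independent of $M$. Replace a group of weight $y$ by $\lfloor yM\rfloor$ copies of one of its members, each of weight $1/M$. Add $\varrho^{-O(1)}$ private edges so that the numbers of edges at $I_\gamma$ and $T_\gamma$ are equal and even.

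We obtain a network $\N$ with $m=O(M)$ and at most $2^{-t}M$ components, computable in time $2^{O(tL)}$. Its edges have length at least $2^{-O(tL)}$. \emph{Until Theorem~\ref{thm:reduction}, every edge of $\N$ keeps the weight $1/M$}, so defects are divided by $M$.

Consider a coloring of the weighted network that is constant along each segment. Transfer it to $\N$ by using the color proportions of each group, rounded to whole copies if a simple coloring is wanted. The defect changes by $O(\varrho)$ times the total weight of all segments, plus $\varrho^{-O(1)}/M$. The total weight is $2^{O(tL)}/\sqrt\varrho$, so the change is at most $2^{-t}$. In particular, $\df(\chi^0)\le2^{-t}$ in $\N$.

\section{The lower bound}\label{sec:analysis}

\subsection{Satisfiable systems}

\begin{lemma}\label{lem:yes}
If the system is satisfiable, then $\N$ has a simple coloring of defect $2^{-\Omega(t)}$.
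\end{lemma}

\begin{proof}
We start in the weighted network and describe flows relative to the base coloring. These flows sum to zero over the colors, so it suffices to balance the colors other than $0$. Let $(\xi_u)$ be a solution. In every active cell, put the switch of $u$ in state $\xi_u$ and its twin in state $1-\xi_u$. Give all wires of $u$ the signal $x_u=\xi_u-\frac13$, in the directions described next.

Color $A$ flows along the rows of the switch to $o(\nu_t^+)$, through the spreading wires, along $\Pi$, back through the spreading wires and the rows of the twin, and across $y^-y^+$. Color $B$ circulates through the columns of the two switches. The only error is that the rows and columns have $N$ endpoints per side, whereas the wires start uniformly on the side. This costs $O(1/M)$ per switch, which is negligible.

In a junction of rank $h$, color $c(h)$ moves forward along $\Pi$, and so color $c(h-1)$ moves backward along four owned edges. The links, leads and fans therefore take $x_u\phi_{h-1}$ units of color $c(h-1)$ from the leaves below $\nu_{h-1}^-$ to those below $\nu_{h-1}^+$. If $h<t$, the junction also takes $x_u\phi_h$ units of color $c(h)$ from the leaves below $\nu_h^+$ to those below $\nu_h^-$. Both transfers have profile $\mu_h^u$.

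For $0\le h<t$, let the medium carry $x_u\phi_h$ units of color $c(h)$ from $\mu_{h+1}^u$ to $\mu_h^u$ over the leaves below $\nu_h^+$, and in the opposite direction over the leaves below $\nu_h^-$. This is possible because the two profiles have the same projection along coordinate $c(h)$. The flux density is $O(\phi_hr_h^{1-p}/w_h)=O(t^3a_h)$ and vanishes outside the core. Everything is now balanced, except possibly at rank $0$. There the three variables of $E$ have the same profile $\mu_0$, and $\sum_{u\in E}x_u=0$.

It remains to check the capacity of the medium. For fixed $x$ and $c$, the total flux density $G_c(x,\cdot)$ is the final value of a martingale along a random path down the tree, since each node adds opposite amounts below its two signed children. The squared bounds on the increments sum to $O(\Psi)=O(1/t)$. By Azuma's inequality, truncating $G_c$ to $[-1,1]$ changes it by $2^{-\Omega(t)}$ in $L^1$.

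Next average $G_c$ over the cubes of side $\sqrt\varrho$. Its total variation is $2^{O(tL)}$, so this changes it by at most $2^{-t}$ in $L^1$. Each of these changes affects the defect by at most twice its $L^1$ norm. The coloring is now constant along each segment, and Section~\ref{sec:finite} applies.
\end{proof}

\subsection{A test function for one cell}

Now let the system be far from satisfiable, and fix a pure coloring $\chi$ of $\N$. The difference $\langle\chi,f\rangle-\langle\chi^0,f\rangle$ is a sum of \emph{contributions} of the edges. A private edge contributes nothing. An edge of type $\{\gamma,\gamma'\}$ contributes, in absolute value, at most its weight times the variation of $f_\gamma-f_{\gamma'}$ along it.

All edges with two colors lie in $V\times\Gamma$. By Claim~\ref{claim:draw} and McShane's theorem, it is enough to define $f$ there, with bounded gradient in $V$ and bounded slope along $\Gamma$. We always take $f_0=0$. Functions on $\Gamma$ are specified at the vertices and are linear along the edges.

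Fix an equation $E$ in an active cell. For $0\le h<t$, define $\sigma_h$ on $\Gamma$ as follows:
\begin{itemize}
\item it is $\pm1$ below $\nu_h^\pm$ and at $o^\pm(\nu_h)$;
\item it is $1$ at the first ends, and $-1$ at the second ends, of the edges owned by $\nu_h$;
\item if $h\ge1$, then along $\Pi$ in the piece of $\nu_h$ it falls from $1$ to $-1$, by $\frac12$ on each edge owned by $\nu_{h-1}$;
\item it is $0$ at all other vertices.
\end{itemize}
Let $\sigma_t$ fall in the same way from $2$ to $0$ along $\Pi$ in the root's piece, and be $0$ at all other vertices. Let $\sigma_*$ be $1$ at the vertex $y^+$ of that piece and $0$ at all other vertices.

For $h<t$, take the three boxes centered at the points $x(u)$, $u\in E$, with half-side $t^4r_h$ in direction $c(h)$ and $Cr_h$ in the other directions. Let $\eta_h$ be a smooth function on $V$ that is $1$ on these boxes and $0$ outside the doubled boxes, with
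\[
|\nabla\eta_h|=O(1/r_h),\qquad|\partial_{c(h)}\eta_h|=O(1/(t^4r_h)),\qquad|\nabla^2\eta_h|=O(1/r_h^2).
\]
Let $\eta^u$ be an $O(1/r_t)$-Lipschitz cutoff that is $1$ within $Cr_t$ of $x(u)$ and $0$ beyond $2Cr_t$. Let $\psi^u$ be the affine function, obtained from $y_1-y_3$, that rises from $0$ to $1$ along every row of the switch of $u$ and changes only on its shared edges. Define $f^E_B=0$ and
\[
f^E_c=\sum_{h<t:\ c(h)=c}z_h\eta_h\sigma_h\quad(1\le c\le p),\qquad
f^E_A=\sum_{u\in E}z_t\eta^u(\sigma_t+2\psi^u\sigma_*).
\]
Let $\xi_u\in[0,1]$ now denote the value of the switch of $u$ in this cell.

\begin{claim}\label{claim:eq}
For $f^E$, the switches and wires of the cell contribute
\[
2\beta\Bigl(\sum_{u\in E}\xi_u-1\Bigr)\pm O(t^{-4}\beta).
\]
\end{claim}

\begin{proof}
On the switch of $u\in E$ we have $f_A^E=2z_t\psi^u$, so it contributes $2z_t\phi_t(\xi_u-\frac13)$. The twin contributes nothing.

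Consider a junction of $E$ of rank $h$. All relevant cutoffs equal $1$ on it. Along an edge owned by $\nu_{h-1}$, the function $f^E_{c(h)}$ falls by $z_h/2=2z_{h-1}$, and $f^E_{c(h-1)}$ falls from $z_{h-1}$ to $-z_{h-1}$, so their difference is constant. Along the other edges of $\Pi$, the function $f^E_{c(h)}$ is constant. For $h=t$ this includes the edges used by other equations containing $u$, and on those $f^E_{c(t-1)}=0$. On each link, lead and fan, the function of its nonzero color is constant. So the junction contributes nothing. The same is true of the spreading wires.

The wires of color $A$ along $y^+o(\nu_t^+)$ stay within $O(z_t)$ of the side where $\psi^u=1$. Those along $y^+y^-$ stay within $O(z_t)$ of the side where $\psi^u=0$. On both, $f_A^E$ varies by $O(z_t^2/r_t)=O(t^{-4}z_t)$, so they contribute $O(t^{-4}\beta)$. Along $y^-o(\nu_t^-)$ it vanishes.

Finally, $\sigma_h$ is supported in the pieces of $\nu_h$ and $\nu_{h+1}$ and below $\nu_h^\pm$. A wire of another equation lies there only if that equation also passes through $\nu_h$ or $\nu_{h+1}$. If the common node is not the root, Claim~\ref{claim:place}(ii) puts the wire outside the support of $\eta_h$. In the root's piece, Claim~\ref{claim:place}(iii) does the same for all variables outside $E$. For a variable of $E$, the links of its other equations belong to other children by Claim~\ref{claim:place}(i), and $\sigma_{t-1}$ vanishes on them.
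\end{proof}

\begin{lemma}\label{lem:cell}
Every active cell has a test function, vanishing outside the cell, for which the switches and wires of the cell contribute $\Omega(K\beta)$. Its slope along $\Gamma$ is $O(1)$, and its gradient in $V$ is $O(t^{-4})$. Below any node of rank $-1$ it is constant along $\Gamma$, and its components $A$ and $B$ vanish. Its components $1,\dots,p$ are those of a sum of functions $\pm f^E$ over distinct equations.
\end{lemma}

\begin{proof}
Call $u$ \emph{undecided} if $\xi_u\in[0.1,0.9]$. Suppose that at least $\epsilon_0K/(2\Delta)$ variables are undecided. For each of them take $t^{-4}\eta^u\sigma_*\cdot(g_A,g_B)$, with $g_A,g_B$ from Lemma~\ref{lem:switch}. The switch contributes $\Omega(t^{-4}\phi_tr_t)=\Omega(\beta)$. The adjacent wires of colors $A$ and $B$ stay within $O(z_t)$ of the sides where $g_A$ and $g_B$, respectively, vanish. They contribute $O(t^{-4}\beta)$. Add up these functions.

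Otherwise, round the values $\xi_u$. At least $\epsilon_0K/2$ violated equations contain no undecided variable, and for them $|\sum_{u\in E}\xi_u-1|\ge0.7$. Add up their functions $f^E$ with the appropriate signs, and apply Claim~\ref{claim:eq}.

By Claim~\ref{claim:place}, only $O(1)$ terms are nonzero at any point of $V\times\Gamma$. Each has slope $O(1)$ along $\Gamma$ and gradient $O(a_t)=O(t^{-4})$ in $V$. The supports stay inside the cell because $t^4r_0=O(\ell/t)$.
\end{proof}

\subsection{Adding up the levels}

\begin{lemma}\label{lem:no}
If the system is far from satisfiable, every pure coloring of $\N$ has defect $\Omega(t^{-5})$.
\end{lemma}

\begin{proof}
We \emph{select} cells level by level, and let $f$ be the sum of the functions that Lemma~\ref{lem:cell} gives for the selected cells. An active cell is selected if the sum over the earlier levels has gradient in $V$ at most $\theta=t^{-5/4}$ throughout the cell.

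Considering the last selected cell containing a point shows that every partial sum has gradient at most $2\theta$ in $V$. On each edge of $\Gamma$, only one level has nonzero slope. Hence $f$ and its partial sums are $O(1)$-Lipschitz.

On the leaves, $\sigma_h$ is $\pm1$ below $\nu_h^\pm$ and $0$ elsewhere. These functions are orthogonal for different nodes. Terms with the same node have disjoint supports in $V$. The support of $\eta_h$ has volume $O(t^4r_h^p)$, and $a_h^2w_hr_h^p=t^{-3}\beta$. So, for $f$ and for each of its partial sums, \eqref{eq:B} gives
\begin{equation}\label{eq:energy}
\int|\nabla f_c|^2=O(t\cdot t^4\cdot t^{-3}\B)=O(t^{-3}),\qquad
\int|\partial_cf_c|^2=O(t\cdot t^{-4}\cdot t^{-3}\B)=O(t^{-11}).
\end{equation}

Within a cell, the gradient of the earlier levels varies by only $O(4^{-t})$. This follows from the bound on $\nabla^2\eta_h$ and the separation between levels. By Chebyshev's inequality and \eqref{eq:energy}, the gradient condition fails for a fraction $O(t^{-3}/\theta^2)=O(t^{-1/2})$ of the cells of each level. By Claim~\ref{claim:active}, at least a third of the cells of each level are selected. Their switches and wires, each paired with the function of its own cell, contribute $\Omega(\B)$.

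There are three other kinds of contribution.

\emph{The medium.} It contributes $O(\sum_c\int|\partial_cf_c|)=O(t^{-11/2})$, by \eqref{eq:energy} and the Cauchy--Schwarz inequality. In $\N$ the integral is replaced by a Riemann sum. The integrand is $2^{O(tL)}$-Lipschitz, so the error is at most $2^{-t}$.

\emph{The edges of a cell, paired with earlier levels.} On the cell, these functions are constant along $\Gamma$, have gradient at most $2\theta$, and have no components $A$ or $B$. So only the junctions matter. Their total mass is $O(t\B)$, and they contribute $O(\theta t\B)=O(t^{-1/4}\B)$.

\emph{The edges of a cell, paired with later levels.} These functions are supported over pieces of size at most $4^{-t}z_0$, which only the fans reach. The part of a fan in such pieces has mass $O(4^{-t}\beta)$. The total contribution is $O(t4^{-t}\B)$.

Since $\B=\Theta(t^{-5})$, all three are $o(\B)$. Also $|\langle\chi^0,f\rangle|=O(2^{-t})$. Thus $\langle\chi,f\rangle=\Omega(t^{-5})$.
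\end{proof}

\subsection{Hardness of $k$-TC in $\R^d$}

\begin{theorem}\label{thm:reduction}
For every sufficiently large fixed $d$, a system of $K$ equations can be transformed in time $2^{O(K^{20/d})}$ into an instance of $k$-TC in $\R^d$ and a number $W$. For large $K$ we have $n\le2^{K^{20/d}}$, $\log\log n=\Theta(\log K)$ and $k=\Theta(\sqrt n)$. If the system is satisfiable, then $\opt\le W$. If it is far from satisfiable, then $\opt\ge(1+\Omega(\log^{-5}K))W$.
\end{theorem}

\begin{proof}
For odd $d$ we leave one coordinate unused. Apply Theorem~\ref{thm:tours} to $\N$, now with edges of weight $1$. Then $\Lambda=O(M)$, and both $q$ and $\delta_0$ are at most $2^{-t}M$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the optimum is at most $\Lambda+2^{-\Omega(t)}M$ in the first case, and at least $\Lambda+\Omega(t^{-5})M$ in the second.

Add $k^2$ points within distance $1/k$ of $O$. This makes $n=\Theta(k^2)$, does not decrease $\opt$, and increases it by $O(1)$. Let $W$ be a rational number within $1$ of $\Lambda+t^{-6}M$.

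Finally, $2^L\le n\le2^{O(tL)}$. By \eqref{eq:B}, $2^t\le\log n\le2^{9t}\le K^{9/(s-2)}$. The last exponent is at most $20/d$ for large $d$.
\end{proof}

\begin{theorem}\label{thm:main}
If $\mathcal{NP}\not\subseteq\mathrm{SUBEXP}$, there is $\delta>0$ such that the following holds for every sufficiently large fixed $d$, even when $k=\Theta(\sqrt n)$.
\begin{enumerate}
\item No algorithm approximates $k$-TC in $\R^d$ within $1+(\log\log n)^{-6}$ in time $2^{(\log n)^{\delta d}}$.
\item No approximation scheme for $k$-TC in $\R^d$ runs in time $\exp\bigl(2^{\epsilon^{-1/6}}(\log n)^{\delta d}\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Fact~\ref{fact:pcp} and the assumption, there is $\delta_1>0$ such that the two kinds of systems cannot be distinguished in time $2^{O(K^{\delta_1})}$. Take $\delta=\delta_1/40$ and $d\ge40/\delta_1$. On the instances of Theorem~\ref{thm:reduction}, we have $(\log n)^{\delta d}\le K^{\delta_1/2}$, and the reduction itself takes time $2^{O(K^{\delta_1/2})}$.

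An algorithm as in the first statement would distinguish the two cases. So would a scheme as in the second, run with $\epsilon=(\log K)^{-11/2}$, for which $2^{\epsilon^{-1/6}}=K^{o(1)}$. Either would take time $2^{O(K^{\delta_1})}$.
\end{proof}

The reduction is deterministic, so the same bounds hold for randomized algorithms under the randomized version of the assumption.

\section{Final remarks}

In high fixed dimension, capacities make approximate routing much harder than TSP. At accuracy $(\log\log n)^{-6}$, TSP takes almost linear time, while Theorem~\ref{thm:main} and \cite{JS23} together place the complexity of $k$-TC at $2^{(\log n)^{\Theta(d)}}$, provided that $\mathcal{NP}\not\subseteq\mathrm{SUBEXP}$. The hard instances have $k=\Theta(\sqrt n)$, the case suspected in \cite{AKTT97,ACL09}.

We have not decided whether $k$-TC has a PTAS in every fixed dimension. Our construction cannot give a constant gap as it stands: a variable reaches an equation through $t=\Theta(\log\log n)$ junctions of comparable mass, and breaking one of them is enough. The theorem shows that a positive answer would need a scheme with doubly exponential dependence on a power of $1/\epsilon$. It would also be interesting to know the smallest dimension in which this dependence is necessary.

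\begin{thebibliography}{99}\small

\bibitem{AF88} E.~Acerbi and N.~Fusco. An approximation lemma for $W^{1,p}$ functions. In \emph{Material Instabilities in Continuum Mechanics}, Oxford University Press, 1988.

\bibitem{ACL09} A.~Adamaszek, A.~Czumaj, and A.~Lingas. PTAS for $k$-tour cover problem on the plane for moderately large values of $k$. arXiv:0904.2576, 2009.

\bibitem{A98} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM} 45, 1998.

\bibitem{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.

\bibitem{AKTT97} T.~Asano, N.~Katoh, H.~Tamaki, and T.~Tokuyama. Covering points in the plane by $k$-tours: towards a polynomial time approximation scheme for general $k$. In \emph{STOC}, 1997.

\bibitem{BJ87} J.~M. Ball and R.~D. James. Fine phase mixtures as minimizers of energy. \emph{Arch. Rational Mech. Anal.} 100, 1987.

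\bibitem{B26} S.~Bartlmae. Inapproximability of Euclidean Steiner tree. arXiv:2611.24611, 2026.

\bibitem{Bo79} M.~E. Bogovskii. Solution of the first boundary value problem for the equation of continuity of an incompressible medium. \emph{Soviet Math. Dokl.} 20, 1979.

\bibitem{DR59} G.~B. Dantzig and J.~H. Ramser. The truck dispatching problem. \emph{Management Science} 6, 1959.

\bibitem{DM15} A.~Das and C.~Mathieu. A quasipolynomial time approximation scheme for Euclidean capacitated vehicle routing. \emph{Algorithmica} 73, 2015.

\bibitem{DMS08} L.~Diening, J.~M\'alek, and M.~Steinhauer. On Lipschitz truncations of Sobolev functions (with variable exponent) and their selected applications. \emph{ESAIM Control Optim. Calc. Var.} 14, 2008.

\bibitem{FGMRS26} Z.~Friggstad, F.~Grandoni, R.~Mousavi, K.~Ren, and M.~R. Salavatipour. A PTAS for Euclidean capacitated vehicle routing. arXiv:2611.19018, 2026.

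\bibitem{HK85} M.~Haimovich and A.~H.~G. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. \emph{Math. Oper. Res.} 10, 1985.

\bibitem{JS23} A.~Jayaprakash and M.~R. Salavatipour. Approximation schemes for capacitated vehicle routing on graphs of bounded treewidth, bounded doubling, or highway dimension. \emph{ACM Trans. Algorithms} 19, 2023. arXiv:2106.15034.

\bibitem{KD16} M.~Khachay and R.~Dubinin. PTAS for the Euclidean capacitated vehicle routing problem in $\R^d$. In \emph{DOOR}, 2016.

\bibitem{KNW25} S.~Kisfaludi-Bak, J.~Nederlof, and K.~W\k{e}grzycki. A Gap-ETH-tight approximation scheme for Euclidean TSP. \emph{J. ACM} 72, 2025.

\bibitem{M07} D.~Marx. On the optimality of planar and geometric approximation schemes. In \emph{FOCS}, 2007.

\bibitem{MZ24} T.~M\"omke and H.~Zhou. A linear time Gap-ETH-tight approximation scheme for Euclidean TSP. arXiv:2411.02585, 2024.

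\bibitem{NR03} I.~Newman and Y.~Rabinovich. A lower bound on the distortion of embedding planar metrics into Euclidean space. \emph{Discrete Comput. Geom.} 29, 2003.

\bibitem{PY91} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. Syst. Sci.} 43, 1991.

\bibitem{S25} R.~Sitters. An $n^{O(\log\log n)}$ time approximation scheme for capacitated VRP in the Euclidean plane. arXiv:2507.15549, 2025.

\end{thebibliography}

\end{document}
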